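\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Sharp Regularity for Hamilton-Jacobi Obstacles]{Sharp Interior and Boundary Regularity for Double Obstacle Problems with Hamilton-Jacobi Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal regularity, in the interior and up to the boundary, of the minimizer of the Dirichlet energy between two obstacles that solve a convex Hamilton-Jacobi equation with rough coefficients.

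For the model equation $\pm|\nabla h^\pm-a(x)|^2=\pm1$, where $a$ has modulus of continuity $\omega$, the gradient of the minimizer has the interior modulus $\int_0^r\sqrt{\omega(t)}\,dt/t$. This is sharp for every concave $\omega$, and differentiability can fail whenever the integral diverges. If $a$ has $\alpha\in(0,2]$ derivatives, and the boundary and the boundary values have $1+\alpha$, then the minimizer is $C^{1,\alpha/(2+\alpha)}$ up to the boundary. No transversality is assumed, and this exponent is sharp as well. These results contain and extend the interior $C^{1,\alpha/2}$ theorem of Andersson, Shahgholian and Weiss.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

\subsection{Background.}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. We consider the problem
\begin{equation}\label{min}
\textrm{Minimize }\int_\Omega|\nabla u|^2\quad\textrm{in }\{u\in W^{1,2}(\Omega);\ h^-\le u\le h^+\},
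\end{equation}
where $h^-\le h^+$ are continuous in $\overline\Omega$ and are viscosity solutions to
\begin{equation}\label{HJ}
\pm H(x,\nabla h^\pm)=\pm1\ \textrm{ in }\Omega,\qquad h^\pm=f\ \textrm{ on }\partial\Omega .
\end{equation}
Obstacles of this kind go back to Brezis and Sibony \cite{BS}, who replaced the gradient constraint of elastic-plastic torsion by a bound in terms of the distance function. The obstacles are in general only Lipschitz, so the theory for differentiable obstacles (see for instance \cite{D}, \cite{LP}) does not apply directly. When $H$ is $C^2$ and uniformly convex, $h^+$ and $-h^-$ are locally semi-concave \cite{L}, \cite{CS}, and this leads to $u\in C^{1,1}_{\rm loc}$.

Andersson, Shahgholian and Weiss \cite{ASW} treated the Hamiltonian
\begin{equation}\label{model}
H(x,p)=|p-a(x)|^2
\end{equation}
in $B_1$, with $[a]_{C^\alpha}=A\le\tilde C$ and $\alpha\le1$. Their main theorem says that, if $u(0)=h^+(0)$, then
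\begin{equation}\label{ASW}
\osc_{B_r}\big(u-\nabla u(0)\cdot x\big)\le C\big(\sqrt A\,r^{1+\alpha/2}+r^2\big).
\end{equation}
An example of S.~M\"uller \cite[Example 1.3]{ASW} shows that $\alpha/2$ is the best exponent. The authors suggest that a wider class of Hamiltonians should be tractable. For the obstacles themselves, Cannarsa and Cardaliaguet \cite{CC} proved local semi-concavity with modulus $t^\theta$, for every $\theta<\alpha/(8+\alpha)$, for a class of one-homogeneous Hamiltonians that are $C^\alpha$ in $x$. The related question of the regularity of geodesics in H\"older continuous metrics is studied in \cite{LY}.

These are interior results. Safdari \cite{S1}, \cite{S2} obtained $W^{2,\infty}$ estimates up to the boundary for convex constraints that do not depend on $x$ and need not be strictly convex. There the boundary values must satisfy the constraint strictly, or else satisfy an additional condition at the points where they saturate it. For Hamilton-Jacobi equations with smooth coefficients, semi-concavity up to the boundary with modulus $t^{1/2}$ is known under state constraints \cite{CCC}, \cite{ABC} and for a class of Neumann problems \cite{MN}.

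\subsection{Main Result and Ideas}

We answer three questions. How rough may the coefficients be before $u$ ceases to be $C^1$? What is the regularity of $u$ up to the boundary, when characteristic boundary points are allowed? And does \eqref{ASW} persist for general Hamiltonians and for all orders of smoothness below $C^2$?

Throughout the paper we assume that $H\in C(\overline\Omega\times\R^n)$ is convex in $p$, that $H\to+\infty$ as $|p|\to\infty$ uniformly in $x$, and that $\min_pH(x,p)<1$ for every $x\in\overline\Omega$. The equations \eqref{HJ} depend only on the convex bodies $K(x)$, or equivalently on their support functions $\ell(x,\cdot)$:
$$
K(x)=\{p;\ H(x,p)\le1\},\qquad \ell(x,v)=\max_{p\in K(x)}p\cdot v .
$$
For $k<s\le k+1$ we write $\Lip(s)=C^{k,s-k}$. Thus $\Lip(2)=C^{1,1}$ and $\Lip(3)=C^{2,1}$.

\begin{definition}\label{classes}
(a) Let $\Lambda>0$, and let $\omega:[0,\infty)\to[0,\Lambda]$ be non-decreasing with $\omega(t)/t^2$ non-increasing. We say that $H$ satisfies $(S_\omega)$ if
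\begin{equation}\label{S}
\ell(x+z,v+w)+\ell(x-z,v-w)-2\ell(x,v)\le\Lambda|w|^2+\omega(|z|)
\end{equation}
whenever $[x-z,x+z]\subset\overline\Omega$, $|v|=1$ and $|w|\le1$.

(b) Let $0<\alpha\le2$. We write $H\in\cH_\alpha$ if, on $\overline\Omega\times\{1/2\le|v|\le2\}$, we have $\ell\in\Lip(\alpha)$ and the gradient $\ell_v$ exists and is Lipschitz in $v$, uniformly in $x$. When $\alpha>1$ we also require that $\ell_v$ is Lipschitz in $(x,v)$ there, and that $v\mapsto\ell(x,v)-c|v|$ is convex for some $c>0$ and all $x$.
\end{definition}

If $H\in\cH_\alpha$, then $(S_\omega)$ holds with $\omega(t)=C\min(t,1)^\alpha$ (Lemma \ref{expansion}). For the model \eqref{model} we have $\ell(x,v)=|v|+a(x)\cdot v$. So $H\in\cH_\alpha$ if $a\in\Lip(\alpha)$, and $(S_{4\omega})$ holds if $|a(x)-a(y)|\le\omega(|x-y|)$. More generally, every uniformly convex Hamiltonian with modulus $\omega$ in $x$ satisfies $(S_{C\omega})$, without any differentiability in $p$ (Lemma \ref{unifconvex}).

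\begin{thm}[Main Theorem]\label{main}
Let $u$ be the minimizer of \eqref{min}, let $M$ be a Lipschitz constant for $h^\pm$ in $\overline\Omega$, and let $d(x)=\dist(x,\partial\Omega)$.
\begin{itemize}
\item[(i)] If $H$ satisfies $(S_\omega)$, then for all $x\in\Omega$ and $r\le d(x)$,
$$
\inf_{P\ {\rm affine}}\ \sup_{B_r(x)}|u-P|\le C(n,\Lambda,M)\Big(r\sqrt{\omega(r)}+\frac{r^2}{d(x)}\Big).
$$
\item[(ii)] If in addition
\begin{equation}\label{Dini}
\int_0^1\frac{\sqrt{\omega(t)}}{t}\,dt<\infty,
\end{equation}
then $u\in C^1(\Omega)$, and for $|x-y|<d(x)$,
$$
|\nabla u(x)-\nabla u(y)|\le C(n,\Lambda,M)\Big(\int_0^{|x-y|}\frac{\sqrt{\omega(t)}}{t}\,dt+\frac{|x-y|}{d(x)}\Big).
$$
In particular $u\in C^{1,\alpha/2}_{\rm loc}(\Omega)$ if $H\in\cH_\alpha$, $0<\alpha\le2$.
\item[(iii)] If $H\in\cH_\alpha$, $0<\alpha\le2$, and $\partial\Omega$ and $f$ are of class $\Lip(1+\alpha)$, then
$$
u\in C^{1,\frac{\alpha}{2+\alpha}}(\overline\Omega),
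$$
with a bound depending only on $\Omega$, $H$, $\alpha$ and $\|f\|_{\Lip(1+\alpha)}$.
\end{itemize}
\end{thm}

To recover \eqref{ASW}, subtract $a(0)\cdot x$ from $u$ and $h^\pm$, so that $M\le1+\tilde C$, and use (ii) with $\omega(t)=4A\min(t,1)^\alpha$ and $\Lambda=1+4\tilde C$.

The estimates (ii) and (iii) are optimal already for the model equation.

\begin{thm}\label{sharp}
Let $H$ be given by \eqref{model} and let $\Omega=B_1\subset\R^2$.
\begin{itemize}
\item[(a)] Let $\omega$ be continuous, increasing and concave, with $\omega(0)=0$. There are $a$ with $|a(x)-a(y)|\le\omega(|x-y|)$ and obstacles $h^\pm$ with the following properties. If \eqref{Dini} fails, then $u$ is not differentiable at the origin. If \eqref{Dini} holds, then for some $c>0$ and all small $r$,
$$
\sup_{B_r}|\nabla u-\nabla u(0)|\ge c\int_0^r\frac{\sqrt{\omega(t)}}{t}\,dt .
$$
\item[(b)] Let $0<\alpha\le2$. There is an example with $a=0$ and $f\in\Lip(1+\alpha)$, and another with $f=0$ and $a\in\Lip(\alpha)$, in which $u\notin C^{1,\beta'}(\overline{B_1})$ for every $\beta'>\alpha/(2+\alpha)$.
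\end{itemize}
\end{thm}

Thus Dini continuity of $a$ does not suffice for $u\in C^1$: the modulus $|\log t|^{-s}$ guarantees it exactly when $s>2$. Part (iii) appears to be new even for $|\nabla h^\pm|=1$, where $C^{1,1}$ data lead to the optimal class $C^{1,1/3}(\overline\Omega)$.

As in \cite{ASW}, there is a consequence for classical solutions.

\begin{cor}\label{cor}
Let $h\in C(\overline\Omega)$ be differentiable in $\Omega$ and satisfy $H(x,\nabla h)=1$ at every point. Then (i)--(iii) hold for $h$ in place of $u$, with $f=h|_{\partial\Omega}$.
\end{cor}

\begin{proof}
The function $h$ solves \eqref{HJ} for both signs, and the choice $h^+=h^-=h$ forces $u=h$.
\end{proof}

The loss of regularity at the boundary occurs also for analytic data and for obstacles that do not meet inside the domain.

\begin{example}
In $B_1\subset\R^2$ let $a(x)=x+x^\perp$ and $f=0$. Then
$$
h^\pm(x)=\frac{|x|^2-1}{2}\pm\int_{|x|}^1\sqrt{1-s^2}\,ds
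$$
solve \eqref{HJ}. The function $h^+$ is smallest on $|x|=1/\sqrt2$. Let $u=h^+$ outside this circle and $u=\min h^+$ inside. Then $h^-\le u\le h^+$, $u$ is convex, and $\Delta u=0$ where $u<h^+$. Hence $u$ is the minimizer. It belongs to $C^{1,1/2}(\overline{B_1})$ and to no better H\"older class.
\end{example}

The proof in \cite{ASW} uses an anisotropic blow-up and an infinite iteration on the exponent. We work instead with the characteristics of $h^+$. Deforming a characteristic is the classical route to semi-concavity \cite{CS}, and in \cite{CC} the deformation is made over a length that is a power of the increment. Suppose that we move the endpoint by $\pm z$, $|z|=r$, and spread the displacement over a length $T$. The two new curves stay within distance $r$ of the old one, so the cost is $r^2/T+T\omega(r)$. Optimizing in $T$ gives $r\sqrt{\omega(r)}$.

Near the boundary the new curves may leave $\Omega$, and the characteristic may be shorter than $T$. We therefore flatten the boundary and replace the characteristic by a chord, at a cost $T^{1+\alpha}$. (For smooth Neumann problems, a short-time comparison of actions with a cubic error is the key step in \cite{MN}.) A long chord is tilted as before, and a short one is dilated. Balancing $T^{1+\alpha}$ against $r^2/T$ gives the exponent $\alpha/(2+\alpha)$. For $\alpha>1$ the dilation produces an extra term. We control it through the constraint that the equation imposes on the boundary values.

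The paper is organized as follows. Section \ref{secobst} turns one-sided estimates for the obstacles into regularity of $u$. Sections \ref{secint} and \ref{secbdry} prove these one-sided estimates, in the interior and at the boundary. Theorem \ref{main} is proved in Section \ref{secmain} and Theorem \ref{sharp} in Section \ref{secsharp}. The Appendix contains the facts on viscosity solutions and support functions that we use.

\subsection{Notation}
We write $x=(x',x_n)$, $B_r=B_r(0)$, $\Omega_r(x)=\Omega\cap B_r(x)$ and $B_r^+=B_r\cap\{x_n>0\}$. In the plane, $x^\perp=(-x_2,x_1)$. Subscripts on $\ell$ denote partial gradients. We set
$$
\delta_z^2h(x)=h(x+z)+h(x-z)-2h(x),\qquad E(x,r)=\inf_{P\ {\rm affine}}\ \sup_{\Omega_r(x)}|u-P|.
$$
The action of a Lipschitz curve is $\cA(\gamma)=\int\ell(\gamma,\dot\gamma)\,dt$; it does not depend on the parametrization. A curve from $y$ to $x$ is \emph{calibrated} for $h$ if $h(x)-h(y)=\cA(\gamma)$. The positive constants $c$ and $C$ may change from line to line.

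The function $-h^-$ is a viscosity solution to $H(x,-\nabla h)=1$, and our hypotheses are invariant under $p\mapsto-p$. Hence every estimate proved for $h^+$ holds for $-h^-$ too.

\section{Regularity for Almost Concave Obstacles}\label{secobst}

In this section $h^-\le h^+$ are arbitrary $M$-Lipschitz functions on $\overline\Omega$ that equal $f$ on $\partial\Omega$, and $u$ is the minimizer of \eqref{min}. The first lemma is standard.

\begin{lem}\label{lip}
The function $u$ is $M$-Lipschitz. It is subharmonic in $\{u>h^-\}$ and superharmonic in $\{u<h^+\}$.
\end{lem}

\begin{proof}
Extend $u$ and $h^\pm$ to $\R^n$ by one and the same $M$-Lipschitz extension of $f$. Fix $z$ and write $g_z=g(\cdot+z)+M|z|$, so that $h^\pm\le h_z^\pm$. On a large ball, $u$ is the unique minimizer between $h^-$ and $h^+$, and $u_z$ is the minimizer between $h_z^-$ and $h_z^+$. The functions $\min(u,u_z)$ and $\max(u,u_z)$ are admissible for the first and the second problem, respectively. Their energies have the same sum as those of $u$ and $u_z$. Hence $\min(u,u_z)=u$, which is the Lipschitz bound. The other assertions follow from one-sided variations in the two open sets.
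\end{proof}

\begin{definition}
A function $h$ is \emph{$\ep$-concave} in an open set $U$ if for every $y\in U$ there is an affine function $P$ with $P(y)=h(y)$ and $h\le P+\ep$ in $U$.
\end{definition}

The function $P$ need not be tangent to $h$. This matters, since without \eqref{Dini} the super-differential of $h^+$ may be empty. The next lemma is a form of the Hyers-Ulam theorem \cite{HU}.

\begin{lem}\label{HU}
Let $D\subset\R^n$ be bounded, open and convex, and let $h\in C(\overline D)$. If $\delta_z^2h(x)\le\ep$ whenever $x\pm z\in\overline D$, then $h$ is $n\ep$-concave in $D$.
\end{lem}

\begin{proof}
For $x^0,x^1\in\overline D$ let
$$
\phi(t)=(1-t)h(x^0)+th(x^1)-h((1-t)x^0+tx^1).
$$
By symmetry we may assume that $\phi$ attains its maximum over $[0,1]$ at some $t\le1/2$. Then $2\phi(t)\le\phi(0)+\phi(2t)+\ep\le\phi(t)+\ep$, so $\phi\le\ep$. By induction, $\sum_{i=0}^k\lambda_ih(x^i)\le h(\sum_{i=0}^k\lambda_ix^i)+k\ep$ for convex combinations. By Carath\'eodory's theorem, the concave envelope $g$ of $h$ satisfies $h\le g\le h+n\ep$. Take a supporting plane of $g$ at $y$ and lower it by $g(y)-h(y)$.
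\end{proof}

\begin{lem}\label{replace}
Let $h^+$ and $-h^-$ be $\ep$-concave in $U=\Omega_r(x)$. Let $\bar u\in C(\overline U)$ be harmonic in $U$ with $\bar u=u$ on $\partial U$. Then $|u-\bar u|\le\ep$ in $U$.
\end{lem}

\begin{proof}
The function $\bar u$ exists because $U$ satisfies an exterior cone condition. Let $y\in U$ and $u(y)=h^-(y)$. There is an affine $P$ with $P(y)=u(y)$ and $u\ge h^-\ge P-\ep$ in $\overline U$. The maximum principle gives $\bar u\ge P-\ep$, so $u(y)-\bar u(y)\le\ep$.

Thus $u-\bar u\le\ep$ on $U\cap\{u=h^-\}$ and on $\partial U$. In the rest of $U$ the function $u-\bar u$ is subharmonic, so the bound holds there too. The lower bound is symmetric.
\end{proof}

The interior estimate now follows from Harnack's inequality at contact points, as in the classical obstacle problem \cite{C}. Compare also the abstract result in \cite[Section 2]{ASW}.

\begin{prop}\label{obstint}
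Let $B_R(x)\subset\Omega$, and let $\sigma(t)/t^2$ be non-increasing. Assume that $h^+$ and $-h^-$ are $\sigma(t)$-concave in $B_t(x)$ for every $t\le R$. Then
$$
E(x,r)\le C(n)\big(\sigma(r)+Mr^2/R\big)\quad\textrm{for all }r\le R.
$$
\end{prop}

\begin{proof}
For $r\ge R/2$ this follows from $E(x,r)\le Mr$. Let $\rho$ be the smaller of $R/2$ and the distance from $x$ to $\{u=h^+\}\cup\{u=h^-\}$.

If $\rho\le r<R/2$, there is $y\in\overline{B_r(x)}$ with, say, $u(y)=h^+(y)$. Let $\ep=\sigma(2r)\le4\sigma(r)$, and choose an affine $P$ with $P(y)=u(y)$ and $u\le P+\ep$ in $B_{2r}(x)$. Let $\bar u$ be as in Lemma \ref{replace} for this ball. Then $P+\ep-\bar u$ is harmonic, non-negative, and at most $2\ep$ at $y$. By Harnack's inequality it is at most $C\ep$ in $B_r(x)$. Hence $E(x,r)\le C\sigma(r)$.

If $r<\rho$, then $u$ is harmonic in $B_\rho(x)$, and so $E(x,r)\le C(r/\rho)^2E(x,\rho)$. We conclude by the estimate for $E(x,\rho)$ and the monotonicity of $\sigma(t)/t^2$.
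\end{proof}

\begin{prop}\label{obstglob}
Let $0<\beta<\mu<1$, and let $\partial\Omega$ and $f$ be of class $C^{1,\mu}$. Assume that $h^+$ and $-h^-$ are $C_0r^{1+\beta}$-concave in $\Omega_r(x)$ for all $x\in\overline\Omega$ and $r\le r_0$. Then $u\in C^{1,\beta}(\overline\Omega)$, with a bound depending only on $\Omega,\beta,\mu,C_0,r_0,M$ and $\|f\|_{C^{1,\mu}}$.
\end{prop}

\begin{proof}
We use the Schauder estimate in the following scaled form (see \cite[Section 8.11]{GT}). If $r$ is small, and $\varphi\in C(\overline{\Omega_r(x)})$ is harmonic in $\Omega_r(x)$ and agrees with $g\in C^{1,\mu}(\partial\Omega)$ on the possibly empty set $\partial\Omega\cap B_r(x)$, then
\begin{equation}\label{schauder}
[\nabla\varphi]_{C^\mu(\Omega_{r/2}(x))}\le C\Big(r^{-1-\mu}\sup_{\Omega_r(x)}|\varphi|+\|g\|_{C^{1,\mu}(\partial\Omega)}\Big).
\end{equation}

Let $P$ realize $E(x,r)$. Since $u$ is Lipschitz and $\Omega_r(x)$ contains a ball of radius $cr$, we have $|\nabla P|\le C$ and $\|f-P\|_{C^{1,\mu}(\partial\Omega)}\le C$. Apply \eqref{schauder} to $\varphi=\bar u-P$, with $\bar u$ from Lemma \ref{replace}. By Taylor's formula, for all small $\kappa$,
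$$
E(x,\kappa r)\le C\kappa^{1+\mu}\big(E(x,r)+C_0r^{1+\beta}+r^{1+\mu}\big)+C_0r^{1+\beta}.
$$
Fix $\kappa$ with $C\kappa^{1+\mu}\le\kappa^{1+\beta}/2$. Iteration gives $E(x,r)\le Cr^{1+\beta}$ for all $x\in\overline\Omega$ and all small $r$. This is Campanato's characterization of $C^{1,\beta}(\overline\Omega)$.
\end{proof}

\section{One-Sided Estimates in the Interior}\label{secint}

The following estimate holds at every point, whether or not $u$ touches the obstacle there. No regularity of the characteristics is used.

\begin{prop}\label{interior}
Let $H$ satisfy $(S_\omega)$ and let $h\in C(\overline\Omega)$ be a viscosity solution to $H(x,\nabla h)=1$. Then for $x\in\Omega$ and $r=|z|\le d(x)/4$,
$$
\delta_z^2h(x)\le2r\sqrt{\Lambda\omega(r)}+\frac{2\Lambda r^2}{d(x)}.
$$
\end{prop}

\begin{proof}
Let $T=\min\big(d(x)/2,\ r\sqrt{\Lambda/\omega(r)}\big)$, with $T=d(x)/2$ if $\omega(r)=0$. Then $T\ge r$. By Lemma \ref{calibrated}(c) there is a calibrated curve $\gamma:[0,T]\to\Omega$ with $|\dot\gamma|=1$ and $\gamma(T)=x$. The curves $\gamma_\pm(t)=\gamma(t)\pm tz/T$ lie in $B_{d(x)}(x)$ and join $\gamma(0)$ to $x\pm z$. By Lemma \ref{calibrated}(a) and \eqref{S},
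$$
\delta_z^2h(x)\le\cA(\gamma_+)+\cA(\gamma_-)-2\cA(\gamma)\le\frac{\Lambda r^2}{T}+T\omega(r).
$$
Inserting the value of $T$ finishes the proof.
\end{proof}

For $\omega(t)=Ct^\alpha$ this is semi-concavity with modulus $t^{\alpha/2}$, in place of the moduli $t^\theta$, $\theta<\alpha/(8+\alpha)$, of \cite{CC}.

\section{One-Sided Estimates up to the Boundary}\label{secbdry}

In this section the boundary is flat and the boundary values vanish. More precisely, we assume that
\begin{itemize}
\item[(a1)] $H\in\cH_\alpha$ in $\overline{B_\rho^+}$, where $0<\alpha\le2$ and $\rho\le1$,
\item[(a2)] all the sets $K(x)$, $x\in\overline{B_\rho^+}$, contain one fixed ball,
\item[(a3)] $h\in C(\overline{B_\rho^+})$ is a viscosity solution to $H(x,\nabla h)=1$ in $B_\rho^+$, and $h=0$ on $\{x_n=0\}$.
\end{itemize}
Constants depend only on the data in (a1) and (a2). We first replace the action by the explicit quantity
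$$
J(y,x)=\ell\Big(\frac{x+y}{2},\,x-y\Big).
$$

\begin{lem}\label{chord}
For all $x,y\in\overline{B_\rho^+}$,
\begin{equation}\label{upper}
h(x)\le h(y)+J(y,x)+C|x-y|^{1+\alpha}.
\end{equation}
If $x_n>0$ and $D=B_T(x)\cap\{y;\ y_n>0\}\subset B_\rho^+$, then
\begin{equation}\label{lower}
h(x)\ge\min_{y\in\partial D}\big(h(y)+J(y,x)\big)-CT^{1+\alpha}.
\end{equation}
Moreover,
\begin{equation}\label{compat}
\ell(y,v)\ge0\quad\textrm{if }|y|<\rho\textrm{ and }y_n=v_n=0.
\end{equation}
\end{lem}

\begin{proof}
Write $v=x-y$, $m=(x+y)/2$ and $\bar\gamma(t)=y+tv$ for $0\le t\le1$. Expanding $\ell(\cdot,v)$ at $m$ gives
\begin{equation}\label{midpoint}
|\cA(\bar\gamma)-J(y,x)|\le C|v|^{1+\alpha},
\end{equation}
since for $\alpha>1$ the linear term integrates to zero. With Lemma \ref{calibrated}(a) this proves \eqref{upper}. To obtain \eqref{compat}, apply \eqref{upper} to the boundary points $y+tv$ and $y$, divide by $t$ and let $t\downarrow0$.

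By Lemma \ref{calibrated}(b) there is a calibrated curve $\gamma:[0,1]\to\overline D$ from some $y\in\partial D$ to $x$, with constant speed $L\le CT$. So \eqref{lower} will follow from
\begin{equation}\label{chordlower}
\cA(\gamma)\ge J(y,x)-CL^{1+\alpha}.
\end{equation}
If $\alpha\le1$, then $\cA(\gamma)\ge\int_0^1\ell(m,\dot\gamma)\,dt-CL^{1+\alpha}$, and Jensen's inequality gives \eqref{chordlower}.

Let $\alpha>1$. Put $\nu=v/|v|$ and $q(\xi)=\ell_v(\xi,\nu)$, which is Lipschitz in $\xi$. Since $\ell(\xi,\cdot)-c|\cdot|$ is convex and one-homogeneous,
$$
\ell(\xi,w)\ge q(\xi)\cdot w+c(|w|-\nu\cdot w)\quad\textrm{for all }w.
$$
Let $\eta=\|\dot\gamma-v\|_{L^2(0,1)}$. Then $|\gamma-\bar\gamma|\le\eta$ and $\eta^2=L^2-|v|^2\le2L(L-|v|)$. Hence
$$
\cA(\gamma)\ge\int_0^1q(\gamma)\cdot\dot\gamma\,dt+\frac{c\eta^2}{2L}.
$$
Using $q(\bar\gamma)\cdot v=\ell(\bar\gamma,v)$ and $\int_0^1(\dot\gamma-v)\,dt=0$, we find
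\begin{align*}
\int_0^1q(\gamma)\cdot\dot\gamma\,dt-\cA(\bar\gamma)
&=\int_0^1\big(q(\gamma)-q(\bar\gamma)\big)\cdot\dot\gamma\,dt\\
&\quad+\int_0^1\big(q(\bar\gamma)-q(y)\big)\cdot(\dot\gamma-v)\,dt\ \ge\ -CL\eta.
\end{align*}
Thus $\cA(\gamma)-\cA(\bar\gamma)\ge c\eta^2/(2L)-CL\eta\ge-CL^3$. Since $\alpha\le2$, this and \eqref{midpoint} give \eqref{chordlower}.
\end{proof}

We come to the main estimate of this section. The characteristics may meet the boundary at any angle.

\begin{prop}\label{boundary}
Assume (a1)--(a3) and let $\beta=\alpha/(2+\alpha)$. Then
$$
\delta_z^2h(x)\le C|z|^{1+\beta}\quad\textrm{whenever }x\pm z\in\overline{B^+_{\rho/4}}.
$$
\end{prop}

\begin{proof}
Let $r=|z|>0$ and $T=r^{2/(2+\alpha)}$, so that
\begin{equation}\label{scales}
r=T^{1+\alpha/2}\le T,\qquad \frac{r^2}{T}=T^{1+\alpha}=r^{1+\beta},\qquad rT\le T^{1+\alpha}.
\end{equation}
Since $h$ is Lipschitz we may assume that $T\le\rho/8$. All points used below then lie in $B_\rho\cap\{x_n\ge0\}$. If $x_n=0$, then $z_n=0$ and $\delta^2_zh(x)=0$. So we may assume that $x_n>0$ and, after changing the sign of $z$, that $0\le z_n\le x_n$.

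Let $y$ attain the minimum in \eqref{lower}, and put $v=x-y$ and $m=(x+y)/2$. Then
\begin{equation}\label{atx}
h(x)\ge h(y)+\ell(m,v)-CT^{1+\alpha}.
\end{equation}

\medskip\noindent
\textbf{Case 1, $|v|=T$:} Apply \eqref{upper} to the chords from $y$ to $x\pm z$. By \eqref{atx}, homogeneity and Lemma \ref{expansion},
\begin{align*}
\delta_z^2h(x)&\le\ell(m+\tfrac z2,v+z)+\ell(m-\tfrac z2,v-z)-2\ell(m,v)+CT^{1+\alpha}\\
&\le C\Big(\frac{r^2}{T}+Tr^\alpha+T^{1+\alpha}\Big)\le Cr^{1+\beta}.
\end{align*}

\medskip\noindent
\textbf{Case 2, $|v|<T$:} Now $y_n=0$, $h(y)=0$ and $v_n=x_n$. Set
$$
\lambda=\frac{z_n}{x_n}\in[0,1],\qquad y^\pm=x\pm z-(1\pm\lambda)v,\qquad \zeta=z-\frac{\lambda}{2}v.
$$
The points $y^\pm$ lie on the flat boundary. The chord from $y^\pm$ to $x\pm z$ has midpoint $m\pm\zeta$, and $|\zeta|\le2T$. By \eqref{upper} and \eqref{atx},
\begin{equation}\label{dilate}
\begin{split}
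\delta_z^2h(x)\le{}&(1+\lambda)\ell(m+\zeta,v)+(1-\lambda)\ell(m-\zeta,v)\\
&-2\ell(m,v)+CT^{1+\alpha}.
\end{split}
\end{equation}
If $\alpha\le1$, the right-hand side is at most $CT^{1+\alpha}$ and we are done.

Let $\alpha>1$, and put
$$
\nu=\frac{v}{|v|},\qquad\theta=\nu_n\in(0,1],\qquad N=|\ell_{x'}(m,\nu)|,\qquad s=\lambda|v|.
$$
Notice that $s\le T$, that $s\theta=z_n\le r$, and that $\zeta=(z',z_n/2)-(\lambda v'/2,0)$. Expanding \eqref{dilate} at $m$ and using \eqref{scales}, we get
\begin{equation}\label{extra}
\delta_z^2h(x)\le2\lambda\,\ell_x(m,v)\cdot\zeta+CT^{1+\alpha}\le s^2N+CT^{1+\alpha}.
\end{equation}
It remains to show that $N$ is small when the chord is nearly tangential.

\medskip\noindent
\textbf{Claim:} {\sl $N\le C\big(T^{\alpha-1}+\theta^{2-2/\alpha}\big)$.}

\medskip\noindent
\textsl{Proof of the Claim:} As in Glaeser's inequality \cite{G}, the point is that a non-negative function has a small gradient where it is small. We may assume that $N>0$.

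The point $y$ is a local minimum of $J(\cdot,x)$ on the flat boundary. Hence $\ell_{v'}(m,\nu)=\frac12|v|\,\ell_{x'}(m,\nu)$, and Euler's identity gives
\begin{equation}\label{euler}
\ell(m,\nu)-\theta\,\ell_{v_n}(m,\nu)=\ell_{v'}(m,\nu)\cdot\nu'\le\tfrac12|v|N.
\end{equation}
Let $t=T+\frac\rho4\theta^{2/\alpha}$ and $\tau=-t\,\ell_{x'}(m,\nu)/N\in\R^{n-1}$. Then $|v|\le t$ and $m_n=\theta|v|/2\le\theta t$. We use \eqref{compat}, then Lemma \ref{expansion} at $(m,\nu)$ with the increments $(\tau,-m_n)$ and $-\theta e_n$, and finally \eqref{euler}:
\begin{align*}
0&\le\ell\big((m'+\tau,0),(\nu',0)\big)\\
&\le\ell(m,\nu)-\theta\,\ell_{v_n}(m,\nu)-tN+C(\theta t+t^\alpha+\theta^2)\\
&\le-\tfrac12tN+C(\theta t+t^\alpha+\theta^2).
\end{align*}
Therefore $N\le C(\theta+t^{\alpha-1}+\theta^2/t)$. As $\alpha\le2$ we have $\theta\le\theta^{2-2/\alpha}$, and the Claim follows from the choice of $t$.

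\medskip
By the Claim and \eqref{scales},
\begin{align*}
s^2N&\le C\big(T^{1+\alpha}+s^{2/\alpha}(s\theta)^{2-2/\alpha}\big)\\
&\le C\big(T^{1+\alpha}+T^{2/\alpha}\,T^{(1+\alpha/2)(2-2/\alpha)}\big)=2CT^{1+\alpha}.
\end{align*}
Together with \eqref{extra} this proves the Proposition.
\end{proof}

\section{Regularity of the Minimizer (Proof of Main Theorem)}\label{secmain}

\subsection{The interior estimates}
Fix $x\in\Omega$, and let $d=d(x)$ and $\sigma(t)=t\sqrt{\omega(t)}+t^2/d$. Then $\sigma$ is increasing and $\sigma(t)/t^2$ is non-increasing. If $t\le d/8$ and $y\pm z\in\overline{B_t(x)}$, then Proposition \ref{interior} gives $\delta_z^2h^+(y)\le C\sigma(t)$. By Lemma \ref{HU}, $h^+$ is $C\sigma(t)$-concave in $B_t(x)$, and so is $-h^-$. Proposition \ref{obstint} with $R=d/8$ proves (i) for $r\le d/8$. For larger $r$, (i) follows from Lemma \ref{lip}.

Now assume \eqref{Dini}. For $y\in B_{d/4}(x)$ and $r\le d/2$, part (i) provides an affine function $P_{y,r}$ with $|u-P_{y,r}|\le C\sigma(r)$ in $B_r(y)$. It follows that
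$$
|\nabla P_{y,r}-\nabla P_{y,r/2}|\le C\frac{\sigma(r)}{r}\le C\int_{r/2}^r\frac{\sigma(t)}{t^2}\,dt.
$$
Summing over dyadic scales and using $\sigma(t)=o(t)$, we see that $u$ is differentiable at $y$ and that
$$
|\nabla u(y)-\nabla P_{y,r}|\le C\int_0^r\frac{\sigma(t)}{t^2}\,dt.
$$
For $r=|x-y|$ the set $B_r(x)\cap B_r(y)$ contains a ball of radius $r/2$, so $|\nabla P_{x,r}-\nabla P_{y,r}|\le C\sigma(r)/r$. This proves (ii) when $|x-y|<d/4$. Otherwise we use $|\nabla u|\le M$.

\subsection{The global estimate}
Let $\beta=\alpha/(2+\alpha)$.

\medskip\noindent
\textbf{Step 1) Flattening.} Near a boundary point, after a rigid motion, $\Omega$ is the set $\{x_n>\psi(x')\}$ with $\psi\in\Lip(1+\alpha)$ and $\psi(0)=0$. Let
$$
\Phi(x)=(x',x_n+\psi(x')),\qquad F(x)=f(\Phi(x',0)),\qquad\tilde h=h^+\circ\Phi-F.
$$
Viscosity solutions are preserved by $C^1$ changes of variables. So $\tilde h$ vanishes on $\{x_n=0\}$ and solves $\tilde H(x,\nabla\tilde h)=1$ in a half ball $B_\rho^+$, where
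\begin{align*}
\tilde H(x,p)&=H\big(\Phi(x),D\Phi(x)^{-T}(p+\nabla F(x))\big),\\
\tilde\ell(x,v)&=\ell\big(\Phi(x),D\Phi(x)v\big)-\nabla F(x)\cdot v.
\end{align*}
Since $D\Phi,\nabla F\in\Lip(\alpha)$, the smoothness conditions of Definition \ref{classes}(b) pass from $\ell$ to $\tilde\ell$. So does the convexity condition for $\alpha>1$. Indeed, at $v\ne0$ the Hessians of $|D\Phi(x)v|$ and of $|v|$ are non-negative with kernel exactly $\R v$. By compactness and homogeneity, $|D\Phi(x)v|-c'|v|$ is then convex for some $c'>0$.

Thus (a1) and (a3) hold. So does (a2) if $\rho$ is small, by continuity. We cover $\partial\Omega$ by finitely many sets $\Phi(B_{\rho/8})$ of this kind.

\medskip\noindent
\textbf{Step 2) Almost concavity in the original variables.} We claim that for all $y\in\Omega$ and all small $r$ there is an affine $P$ with
\begin{equation}\label{goal}
P(y)=h^+(y),\qquad h^+\le P+Cr^{1+\beta}\quad\textrm{in }\Omega_r(y).
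\end{equation}
At a fixed distance from $\partial\Omega$ this follows from Proposition \ref{interior} and Lemma \ref{HU}, because $\alpha/2\ge\beta$.

So let $y=\Phi(\tilde y)$ with $\tilde y\in B^+_{\rho/8}$, and put $\ep=r^{1+\beta}$. For a suitable $C_1\ge2$ and all small $r$,
$$
\Phi^{-1}(\Omega_r(y))\subset D:=B_{C_1r}(\tilde y)\cap\{x_n>0\}\subset B^+_{\rho/4}.
$$
By Proposition \ref{boundary} and Lemma \ref{HU}, $\tilde h$ is $C\ep$-concave in $D$. We use this at the point $\hat y=\tilde y+\ep e_n$, and obtain an affine $\tilde P$ with $\tilde P(\hat y)=\tilde h(\hat y)$ and $\tilde h\le\tilde P+C\ep$ in $D$. Since $B_\ep(\hat y)\subset D$ and $\tilde h$ is Lipschitz, we have $|\nabla\tilde P|\le C$. Hence also $|\tilde P(\tilde y)-\tilde h(\tilde y)|\le C\ep$.

The function $G=(\tilde P+F)\circ\Phi^{-1}$ therefore satisfies
$$
[\nabla G]_{C^\beta}\le C,\qquad|G(y)-h^+(y)|\le C\ep,\qquad h^+\le G+C\ep\ \textrm{ in }\Omega_r(y).
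$$
So \eqref{goal} holds with $P(x)=h^+(y)+\nabla G(y)\cdot(x-y)$.

\medskip\noindent
\textbf{Step 3) Conclusion.} If $y\in\Omega_r(x)$, then $\Omega_r(x)\subset\Omega_{2r}(y)$. By \eqref{goal}, $h^+$ is thus $Cr^{1+\beta}$-concave in $\Omega_r(x)$ for all $x\in\overline\Omega$ and all small $r$. The same is true of $-h^-$. Proposition \ref{obstglob}, with any $\mu$ strictly between $\beta$ and $\min(\alpha,1)$, gives (iii). \qed

\section{Optimality (Proof of Theorem \ref{sharp})}\label{secsharp}

In both parts we construct a function $h$ that solves \eqref{HJ} for both signs. Then $u=h^+=h^-=h$.

\subsection{The interior modulus}
The idea is to let $\nabla h$ turn by the angle $\sqrt{\omega(r)}$ across a rectangle of width $r$ and length $r/\sqrt{\omega(r)}$, at every scale $r$. For $\omega(r)=r^\alpha$ these are the proportions of the scaling in \cite{ASW}.

Let $r_k=100^{-k}$, $\ep_k=\sqrt{\omega(r_k)}$ and $L_k=r_k/\ep_k$ for $k\ge k_0$, where $k_0$ is so large that all $\ep_k$ are small. By concavity, $\ep_k/10\le\ep_{k+1}\le\ep_k$, and so $L_{k+1}\le L_k/10$. Let $\nu_{k_0}=e_1$, and let $\nu_{k+1}$ be $\nu_k$ rotated counterclockwise by the angle $\ep_k$. For each $k$ we use the coordinates
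$$
s=\frac{x\cdot\nu_k}{L_k},\qquad t=\frac{x\cdot\nu_k^\perp}{r_k},
$$
and we set $Q_k=\{|s|\le1,\ |t|\le1\}$. If $x\in Q_{k+1}$, then $|x|\le2L_{k+1}\le L_k/5$ and $|x\cdot\nu_k^\perp|\le r_{k+1}+\ep_k|x|<r_k/4$. Thus $Q_{k+1}\subset\frac14Q_k$.

Fix $\chi\in C_c^\infty((-1,1)^2)$ with $\chi=1$ on $[-\frac12,\frac12]^2$, and define
$$
\phi_k(x)=\chi(s,t)\,(\nu_{k+1}-\nu_k)\cdot x,\qquad h(x)=\nu_{k_0}\cdot x+\sum_{k\ge k_0}\phi_k(x).
$$
The sum is locally finite away from the origin. We have $h=\nu_k\cdot x+\phi_k$ in $Q_k\setminus Q_{k+1}$, and in particular
\begin{equation}\label{ring}
h=\nu_{k+1}\cdot x\quad\textrm{in }\tfrac12Q_k\setminus\tfrac14Q_k.
\end{equation}
Moreover $\phi_k=\ep_kr_k\Psi_k(s,t)$, where the functions
$$
\Psi_k=\chi(s,t)\Big(\frac{\cos\ep_k-1}{\ep_k^2}\,s+\frac{\sin\ep_k}{\ep_k}\,t\Big)
$$
are bounded in $C^2$, uniformly in $k$. Hence $V_k:=\nu_k+\nabla\phi_k$ satisfies
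\begin{align*}
V_k&=(1+\ep_k^2\,\partial_s\Psi_k)\,\nu_k+\ep_k\,\partial_t\Psi_k\,\nu_k^\perp,\\
|V_k|^2-1&=\ep_k^2\big(2\partial_s\Psi_k+\ep_k^2(\partial_s\Psi_k)^2+(\partial_t\Psi_k)^2\big).
\end{align*}
In particular $h$ is Lipschitz, and $h(0)=0$.

Let $a_k=V_k-V_k/|V_k|$. This field vanishes outside $Q_k\setminus\frac12Q_k$, and the formulas above give $|a_k|\le C\ep_k^2$ and $|Da_k|\le C\ep_k^2/r_k$. By concavity of $\omega$,
$$
|a_k(x)-a_k(y)|\le C\omega(r_k)\min\big(1,|x-y|/r_k\big)\le C\omega(|x-y|).
$$
The $a_k$ have disjoint supports, so $a=\sum_ka_k$ has modulus $2C\omega$, with an absolute constant $C$. Starting from $\omega/(2C)$ instead of $\omega$ yields the modulus $\omega$, and affects the conclusion only through the constant $c$. By construction, $a(0)=0$ and $|\nabla h-a|=1$ classically away from the origin.

Suppose that $p$ belongs to the super-differential or to the sub-differential of $h$ at $0$. The rings in \eqref{ring} meet every ray from the origin and shrink to it. Hence $\nu_k\to p$, and so $|p-a(0)|=1$. Thus $h$ is a viscosity solution for both signs.

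Since
$$
\ep_{k+1}\log100\le\int_{r_{k+1}}^{r_k}\frac{\sqrt{\omega(t)}}{t}\,dt\le\ep_k\log100,
$$
condition \eqref{Dini} is equivalent to $\sum\ep_k<\infty$. If it fails, then $\nu_k$ winds infinitely often around the circle in steps tending to zero. So $\nu_k$ has no limit, and $h$ is not differentiable at $0$.

If \eqref{Dini} holds, then $h\in C^1$ and $\nabla h(0)=\lim\nu_k$. Let $r_k\le r\le r_{k-1}$ with $k$ large. At the point $x=\frac13r_k\nu_k^\perp\in B_r$ we have $\nabla h(x)=\nu_{k+1}$, so
$$
|\nabla h(x)-\nabla h(0)|\ge\frac12\sum_{j\ge k+1}\ep_j\ge\frac1{200}\sum_{j\ge k-1}\ep_j\ge c\int_0^r\frac{\sqrt{\omega(t)}}{t}\,dt.
$$
This proves (a).

\subsection{The boundary exponent}
For $x_2\ge0$ let $m=m(x)$ be the unique solution to
\begin{equation}\label{fan}
x_2=m\big(x_1+m^{2/\alpha}\big),\qquad m\ge\max(-x_1,0)^{\alpha/2}.
\end{equation}
The function $m$ is continuous in the closed half plane and smooth in the open one. Implicit differentiation gives $\partial_1m+m\,\partial_2m=0$, which says that the unit field $(1,m)/\sqrt{1+m^2}$ is curl free. It is therefore the gradient of a function $h\in C^1(\{x_2\ge0\})$.

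We restrict $h$ to the disc $B_1(e_2)$, which is $B_1$ up to a translation. There it is a classical solution with $a=0$. Since
$$
m(0,x_2)=x_2^{\alpha/(2+\alpha)},
$$
we have $h\notin C^{1,\beta'}(\overline{B_1(e_2)})$ for $\beta'>\alpha/(2+\alpha)$.

We must check that the boundary values of $h$ are in $\Lip(1+\alpha)$. They are smooth away from the origin. Near the origin the circle is the graph of $g(t)=1-\sqrt{1-t^2}$. With $m(t)=m(t,g(t))$ and $f(t)=h(t,g(t))$ we have
\begin{equation}\label{fprime}
f'=\frac{1+mg'}{\sqrt{1+m^2}}.
\end{equation}
For $t\ne0$ write $m(t)=|t|^{\alpha/2}\mu(t)$. Then \eqref{fan} becomes
$$
\mu\big(\operatorname{sign}t+\mu^{2/\alpha}\big)=\eta(t):=g(t)\,|t|^{-1-\alpha/2},
$$
with $\mu\ge0$ for $t>0$ and $\mu\ge1$ for $t<0$. Since $\alpha\le2$, on each of these two ranges the left-hand side is a $C^2$ function of $\mu$ with derivative at least $1$. Also $|\eta^{(j)}|\le C|t|^{-j}$ for $j=0,1,2$. Hence $|\mu^{(j)}|\le C|t|^{-j}$, and
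$$
|m^{(j)}|+|(g')^{(j)}|\le C|t|^{\alpha/2-j},\qquad j=0,1,2.
$$
By \eqref{fprime}, $|(f'-1)^{(j)}|\le C|t|^{\alpha-j}$ for $j=0,1,2$. It follows that $f'\in\Lip(\alpha)$. This is the first example in (b).

For the second, extend $f$ to a function $F\in\Lip(1+\alpha)$ on the closed disc. Then $h-F$ vanishes on the boundary and is a classical solution with $a=-\nabla F\in\Lip(\alpha)$. Since $\min(\alpha,1)>\alpha/(2+\alpha)$, it also fails to be $C^{1,\beta'}$ for every $\beta'>\alpha/(2+\alpha)$. \qed

\section{Appendix: Calibrated Curves and Support Functions.}

Recall that $h$ is a viscosity solution to $H(x,\nabla h)=1$ if $H(x,p)\le1$ for all $p$ in the super-differential of $h$ at $x$, and $H(x,p)\ge1$ for all $p$ in the sub-differential. Under our standing assumptions $K(x)$ is continuous in the Hausdorff distance, and its interior is $\{H(x,\cdot)<1\}$. By coercivity, a solution is locally Lipschitz with $\nabla h(x)\in K(x)$ almost everywhere. As $\Omega$ is a Lipschitz domain, $h$ is Lipschitz in $\overline\Omega$, with a constant depending only on $H$ and $\Omega$.

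The next lemma is well known (see \cite{L}, \cite{FS}). We include a proof because $H$ is only continuous and we do not assume uniqueness for \eqref{HJ}.

\begin{lem}\label{calibrated}
Let $h\in C(\overline\Omega)$ be a viscosity solution to $H(x,\nabla h)=1$, and let $D\subset\Omega$ be open and convex.
\begin{itemize}
\item[(a)] $h(x)-h(y)\le\cA(\gamma)$ for every Lipschitz curve $\gamma$ from $y$ to $x$ that lies in $\Omega$ or in $\overline D$.
\item[(b)] Assume that $B_c(p_0)\subset K(\xi)$ for all $\xi\in\overline D$. For every $x\in D$ there is a calibrated curve in $\overline D$ from some $y\in\partial D$ to $x$. Its length is at most $C|x-y|$, where $C=c^{-1}\max_\xi\operatorname{diam}K(\xi)$.
\item[(c)] For $x\in\Omega$ and $T<d(x)$ there is a calibrated curve of length $T$ ending at $x$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The mollifications $h_\delta$ satisfy $\nabla h_\delta(\xi)\cdot v\le\ell(\xi,v)+o(1)|v|$, locally uniformly in $\Omega$. Integrate along $\gamma$ and let $\delta\to0$. A curve in $\overline D$ is approximated by its dilations towards a point of $D$.

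(b) Subtracting $p_0\cdot x$ from $h$, we may assume that $p_0=0$, so that $\ell(\xi,v)\ge c|v|$. Given $\ep\in(0,1/2)$, choose $\rho>0$ such that $(1-\ep)K(\xi)\subset\operatorname{int}K(\xi')$ whenever $\xi,\xi'\in\overline D$ and $|\xi-\xi'|\le\rho$.

Let $x^0=x$. Given $x^j\in D$, let $U=D\cap B_\rho(x^j)$. We claim that
$$
y\mapsto h(y)+(1-\ep)\,\ell(x^j,x^j-y)
$$
attains its minimum over $\overline U$ on $\partial U$. Indeed, replace $\ell(x^j,\cdot)$ by a mollification, whose gradient lies in $K(x^j)$. At an interior minimum $y$, the sub-differential of $h$ would contain a point of $(1-\ep)K(x^j)\subset\{H(y,\cdot)<1\}$, which is impossible. The claim follows in the limit.

We thus find $x^{j+1}\in\partial U$ with
$$
h(x^{j+1})+(1-\ep)\,\ell(x^j,x^j-x^{j+1})\le h(x^j).
$$
Unless $x^{j+1}\in\partial D$, this step lowers $h$ by at least $c\rho/2$. So we reach a point $y_\ep\in\partial D$ after finitely many steps. The resulting polygon $\gamma_\ep$ from $y_\ep$ to $x$ satisfies
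$$
(1-\ep)^2\cA(\gamma_\ep)\le h(x)-h(y_\ep).
$$
In particular its length is bounded independently of $\ep$. Parametrize with constant speed and let $\ep\to0$. By the Arzel\`a-Ascoli theorem, the lower semicontinuity of $\cA$ and (a), a subsequence converges to a calibrated curve. Its length is at most $(h(x)-h(y))/c\le C|x-y|$.

(c) Apply (b) repeatedly in balls of a fixed small radius, less than $d(x)-T$, each centered at the starting point of the curve found so far. Stop when the total length exceeds $T$. Concatenations of calibrated curves are calibrated, and by (a) so are their subarcs.
\end{proof}

\begin{lem}\label{expansion}
Let $H\in\cH_\alpha$, $[x,x+z]\subset\overline\Omega$, $|v|=1$ and $|w|\le1$. Then
$$
\ell(x+z,v+w)\le\ell(x,v)+\ell_x(x,v)\cdot z+\ell_v(x,v)\cdot w+C(|z|^\alpha+|w|^2),
$$
where the term with $\ell_x$ is omitted if $\alpha\le1$. In particular $(S_\omega)$ holds with $\omega(t)=C\min(t,1)^\alpha$.
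\end{lem}

\begin{proof}
For every $\xi$ we have $\ell(\xi,v+w)\le\ell(\xi,v)+\ell_v(\xi,v)\cdot w+C|w|^2$. This is Taylor's formula if $|w|\le1/2$, and it is trivial otherwise. If $\alpha\le1$, first replace $x+z$ by $x$, at a cost $C|z|^\alpha$, and then take $\xi=x$. If $\alpha>1$, take $\xi=x+z$, expand $\ell(\cdot,v)$ at $x$, and use
$$
|\ell_v(x+z,v)-\ell_v(x,v)|\,|w|\le C|z||w|\le C(|z|^\alpha+|w|^2).
$$
Adding the estimates for $(z,w)$ and $(-z,-w)$ gives \eqref{S}.
\end{proof}

Finally, we give a criterion in terms of $H$ itself.

\begin{lem}\label{unifconvex}
Let $\omega$ be as in Definition \ref{classes}. Assume that $p\mapsto H(x,p)-c|p|^2$ is convex, and that $|H(x,p)-H(y,p)|\le\omega(|x-y|)$ for $p\in K(y)$. Then $H$ satisfies $(S_{C\omega})$. If $\omega(t)\le Ct^\alpha$ with $\alpha\le1$, then $H\in\cH_\alpha$.
\end{lem}

\begin{proof}
By compactness there is $c_0>0$ such that for every $x$ we can find $p_x$ with $H(x,p_x)\le1-c_0$. Let $p\in K(y)$ and $t=\min(1,\omega(|x-y|)/c_0)$. By convexity $(1-t)p+tp_x\in K(x)$. Hence
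$$
|\ell(x,v)-\ell(y,v)|\le C\omega(|x-y|)|v|.
$$

Next let $|v_i|=1$, and let $p_i$ maximize $p\cdot v_i$ over $K(x)$, $i=1,2$. Then $\mu_iv_i$ is a subgradient of $H(x,\cdot)$ at $p_i$ for some $0<\mu_i\le C$. By uniform convexity, $v_i\cdot(p-p_i)\le-c'|p-p_i|^2$ for all $p\in K(x)$. Taking $p=p_2$ for $i=1$ and $p=p_1$ for $i=2$, and adding, we get $2c'|p_1-p_2|\le|v_1-v_2|$. So the maximizer is unique, and $\ell_v$ exists and is Lipschitz in $v$. We conclude as in the case $\alpha\le1$ of Lemma \ref{expansion}.
\end{proof}

\end{document}
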